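\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ca}{\mathfrak{a}}
\newcommand{\cb}{\mathfrak{b}}
\newcommand{\cd}{\mathfrak{d}}
\newcommand{\cf}{\mathfrak{f}}
\newcommand{\cg}{\mathfrak{g}}
\newcommand{\ch}{\mathfrak{h}}
\newcommand{\ci}{\mathfrak{i}}
\newcommand{\cl}{\mathfrak{l}}
\newcommand{\cm}{\mathfrak{m}}
\newcommand{\cn}{\mathfrak{n}}
\newcommand{\cq}{\mathfrak{q}}
\newcommand{\cs}{\mathfrak{s}}
\newcommand{\ct}{\mathfrak{t}}
\newcommand{\cw}{\mathfrak{w}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\proof}{\noindent{\bf Proof}\; }
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\parskip 4pt
\parindent 8pt

\begin{center}
{\Large\bf Polynomial identities for sums of two solvable Lie algebras}

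\vspace{0.3cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We consider Lie algebras of arbitrary dimension which are vector space sums of two solvable subalgebras. In characteristic zero we prove that every such algebra satisfies a non-trivial polynomial identity which depends only on the derived lengths of the summands. For given derived lengths, the identity also holds in all sufficiently large characteristics. This establishes the Lie analogue of K\c{e}pczyk's theorem on sums of PI rings for solvable summands. Along the way we show that, in any Lie algebra of characteristic zero, the Jordan elements whose Jordan algebras are PI generate an ideal without free subalgebras.
\end{abstract}

\section{Introduction}

Lie algebras often come to us as a vector space sum $\cg=\ca+\cb$ of two simpler subalgebras, neither of which is an ideal. Iwasawa decompositions and Manin triples are familiar examples. Since the brackets between the summands are constrained only by the Jacobi identity, it is not obvious that properties of $\ca$ and $\cb$ leave any trace in $\cg$. Solvability, for instance, is lost: every complex simple Lie algebra is the sum of two Borel subalgebras. However, the derived length of those subalgebras does bound the rank. In infinite dimensions, the natural substitute for a bound on the rank is a non-trivial polynomial identity. Algebras which satisfy one are called PI.

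The study of such sums goes back to It\^o \cite{Ito}, whose argument for groups also shows that a sum of two abelian Lie algebras is metabelian. Kegel \cite{Kegel} asked if a sum of two nilpotent Lie rings is solvable. For finite-dimensional algebras this is true in characteristic different from two \cite{Goto,Panyukov,Zus91} and false in characteristic two \cite{Pet88}. In infinite dimensions, Petravchuk \cite{Pet95} proved that a sum of two Lie algebras with finite-dimensional derived algebras has a solvable ideal of finite codimension. Much more is known in the associative case, where K\c{e}pczyk \cite{Kep} answered a question of Beidar and Mikhalev by showing that a sum of two PI rings is PI. The corresponding problem for Lie algebras is open, as pointed out in \cite{FK}. Even the case of two nilpotent summands appears in Zusmanovich's list of open questions \cite[Question 4]{Zus16}.

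Here we solve the problem for solvable summands in characteristic zero. We show in Theorem~\ref{main} that for every $d$ there is a non-zero multilinear Lie polynomial $f_d$ which vanishes on every sum of two subalgebras of derived length at most $d$. The sum need not be direct and no finiteness condition is imposed. In particular, such a sum never contains a free Lie algebra of rank two.

We encode the decomposition in a linear operator and pass to a largest possible quotient of the free algebra with this operator which is still not PI. Such a reduction is familiar from the associative theory, where it goes back to Amitsur; see \cite{KP,FK}. The structure theory of rings with generalised identities is then no longer available, and we replace it by two arguments. The first uses the weights of a derivation to show that the last term in the derived series of one summand acts nilpotently on $\cg$. It rests on a theorem of Bahturin and Zaicev \cite{BZ} and on a bound for the number of homogeneous components of an ideal, a device used for other gradings in \cite{KMS}. The second turns the nilpotent action into an inner ideal, whose normaliser plays the role of a parabolic subalgebra and allows for an induction.

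The second argument is related to Zelmanov's use of Jordan algebras in problems of Burnside type \cite{Zel17}, and to the passage from Jordan identities to extremal elements in \cite{FLG}. In those papers the Lie algebra is assumed to be PI and to satisfy a nil or algebraicity condition. We have neither hypothesis, and need a local result in the spirit of Martindale's theorem \cite{Martindale} and of Montaner's theory of PI elements in Jordan systems \cite{Montaner}. For 3-graded Lie algebras, related results can be found in \cite{MP}.

We proceed as follows. Sect.~2 contains the local result, which says that PI elements generate an ideal without free subalgebras. In Sect.~3 we show that, in the absence of PI elements, commuting nilpotent derivations give rise to a canonical abelian inner ideal. In Sect.~4 we derive a nilpotency criterion for a derivation from a relation between its weights. These three sections make no reference to a decomposition. We apply them to sums of solvable Lie algebras in Sect.~5, and discuss consequences and the remaining questions in Sect.~6.

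\section{Jordan elements and free subalgebras}

\subsection{The Jordan algebra of a Jordan element}

Until Theorem~\ref{main} we work over an algebraically closed field $\kk$ of characteristic zero. For elements $x,y,a,\ldots$ of a Lie algebra $\cg$ we write $X,Y,A,\ldots$ for their adjoint operators. If $\Psi$ is a multilinear Lie polynomial, then $\Psi(\cg)$ is the span of its values, which is an ideal. A {\em free subalgebra} always means one of rank two. By the Shirshov--Witt theorem, any two linearly independent elements of a free Lie algebra generate a free subalgebra. Thus a non-zero ideal of a non-abelian free Lie algebra contains a free subalgebra, and two such ideals never commute.

A subspace $K\subset\cg$ is an {\em inner ideal} if $[K,[K,\cg]]\subset K$. An element $x$ is a {\em Jordan element} if $X^3=0$, {\em extremal} if $X^2\cg\subset\kk x$, and a {\em sandwich} if $X^2=0$. We call $\cg$ non-degenerate if it has no non-zero sandwiches. Every element of an abelian inner ideal is a Jordan element.

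We need the following standard facts about a Jordan element $x$, see \cite{Benkart,FGG}. The space $\kk x+X^2\cg$ is an abelian inner ideal, and
\begin{equation}
\label{benkart}
X^2AX=XAX^2,\qquad \bigl(\ad (X^2a)\bigr)^2=X^2A^2X^2\qquad\forall\, a\in\cg.
\end{equation}
The quotient $\cg_x=\cg/\ker X^2$ is a Jordan algebra, with product and quadratic operators
\begin{equation}
\label{jordan}
\bar a\bullet\bar b=\overline{[[a,x],b]},\qquad U_{\bar a}\bar b=\overline{A^2X^2b}.
\end{equation}
A Jordan algebra is PI if it satisfies a multilinear identity which fails in some special Jordan algebra. We call $x$ a {\em PI element} if it is a Jordan element and $\cg_x$ is PI. Sandwiches are PI elements, and the property passes to quotients and to subalgebras containing $x$. We will recognise PI elements with the next lemma, whose first part also appears in the arguments of \cite[Sect.~2]{Zel17}.

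\begin{lemma}
\label{criterion}
Let $x$ be a Jordan element and $D_a=\ad[a,x]$ for $a\in\cg$. Then $x$ is a PI element in each of the following cases.
\begin{enumerate}
\item[(1)] There is a non-zero multilinear Lie polynomial $h$ such that $h(D_{a_1},\ldots,D_{a_r})$ vanishes on $X^2\cg$ for all $a_1,\ldots,a_r\in\cg$.
\item[(2)] There are a subspace $E\subset\cg$ invariant under all $D_a$, a linear map $\phi:E\to\cg$ whose image contains $X^2\cg$, and a scalar $\kappa\neq0,\pm1$, such that $\phi(D_au)=\kappa D_a\phi(u)$ for all $a\in\cg$ and all $u$ with $\phi(u)\in X^2\cg$.
\end{enumerate}
\end{lemma}

\proof (1) By \eqref{benkart} we have $X^2D_a=-D_aX^2$. The bijection $X^2:\cg_x\to X^2\cg$ therefore turns multiplication by $\bar a$ into $-D_a$, so the multiplication operators of $\cg_x$ satisfy $h$. In a free associative algebra with the product $ab+ba$, the corresponding operator sends $y$ to $h(a_1,\ldots,a_r)y\pm yh(a_1,\ldots,a_r)$, which is not zero.

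(2) The subspace $\phi^{-1}(X^2\cg)$ is invariant under all $D_a$. On it, the operator $D=[[D_a,D_b],D_c]$ satisfies $\phi D=\kappa^3D\phi$. The element $z=[[a,x],[b,x]]$ commutes with $x$, since $[z,x]=X^2(D_ba-D_ab)$ and $\cg_x$ is commutative. Hence $D=D_{[z,c]}$, so that also $\phi D=\kappa D\phi$. It follows that $D$ vanishes on $X^2\cg$, and part (1) applies. \qed

The following property of non-degenerate algebras is known; we include the short proof.

\begin{lemma}
\label{ann}
Let $\ci$ be an ideal of a non-degenerate Lie algebra $\cg$. If $x\in\cg$ satisfies $X^2\ci=0$, then $[x,\ci]=0$.
\end{lemma}

\proof First, $\ci$ is non-degenerate. Indeed, a sandwich $c$ of $\ci$ is a Jordan element of $\cg$, and every $C^2a$ is a sandwich of $\cg$ by \eqref{benkart}. Hence $C^2=0$ and $c=0$.

Now $x$ is a sandwich of $\ch=\ci+\kk x$. A sandwich satisfies $XAX=0$ for all $a$, so the bracket of two sandwiches is a sandwich. For $b_1,\ldots,b_j\in\ci$, the element $[x,e^{t_1B_1}\cdots e^{t_jB_j}x]$ is therefore a sandwich of $\ci[[t_1,\ldots,t_j]]$. It vanishes, because its leading coefficient would be a sandwich of $\ci$. So $x$ commutes with all $B_1\cdots B_jx$ and generates an abelian ideal of $\ch$. The elements of $[x,\ci]$ lie in this ideal and are thus sandwiches of $\ci$. \qed

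\subsection{The ideal generated by the PI elements}

We use three published results.
\begin{enumerate}
\item[(A)] A Lie algebra generated by finitely many extremal elements, sandwiches included, is finite-dimensional \cite[Theorem 4.1]{CSUW}. This is based on the theorem of Zelmanov and Kostrikin on sandwiches.
\item[(B)] If $x\neq0$ is a Jordan element of a prime non-degenerate Lie algebra $\cg$, then $\cg_x$ is prime and non-degenerate \cite{GG07}.
\item[(C)] A prime non-degenerate Jordan PI algebra $J$ has non-zero centre $Z$. Its algebra of central fractions is central simple, and is either finite-dimensional or the algebra of a non-degenerate symmetric bilinear form \cite{Zel83}.
\end{enumerate}
In the situation of (C), let $\Omega$ be an algebraic closure of the field of fractions of $Z$. Then $J$ embeds in $J_\Omega=J\otimes_Z\Omega$, which is spanned by its primitive idempotents $e$. These satisfy $U_ev=\tau_e(v)e$, where $\tau_e(v)$ is the generic trace of $e\bullet v$. The trace form is non-degenerate, so the linear forms $\tau_e$ separate the points of $J_\Omega$. Writing $U_{u,v}=\frac12(U_{u+v}-U_u-U_v)$ and applying the fundamental formula $U_{U_ev}=U_eU_vU_e$ to $e$, we obtain
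\begin{equation}
\label{tau}
\tau_e(U_{u,v}e)=\tau_e(u)\tau_e(v).
\end{equation}

\begin{theorem}
\label{radical}
The ideal generated by all PI elements of a Lie algebra $\cg$ contains no free subalgebra.
\end{theorem}

\proof Suppose that elements $w_1,w_2$ of this ideal generate a free subalgebra.

{\em Step 1: reduction to an algebra generated by PI elements.} Each $w_i$ is a sum of terms $Y_1\cdots Y_jx$ with $x$ a PI element. In the $\kk$-algebra $\cg[[s]]$ we have
\[
(e^{sY_1}-1)\cdots(e^{sY_j}-1)x=s^j\bigl(Y_1\cdots Y_jx+O(s)\bigr).
\]
The element $x$ is a PI element of $\cg[[s]]$, and so are its images under automorphisms and their multiples by powers of $s$. For large $q$, the subalgebra generated by the PI elements of $\cg[[s]]$ therefore contains elements $s^q(w_i+O(s))$, $i=1,2$. Looking at the lowest power of $s$, one sees that they generate a free subalgebra $\cl$.

Let $\cs$ be the quotient of that subalgebra by an ideal which is maximal among those meeting $\cl$ trivially. Then $\cs$ is generated by PI elements and every non-zero ideal of $\cs$ meets $\cl$. In particular, $\cs$ is prime and each of its non-zero ideals contains a free subalgebra.

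Let $G$ be the group generated by the automorphisms $e^Y$, where $y$ runs through the Jordan elements of $\cs$. Since $2Y=e^Y-e^{-Y}$, every $G$-invariant subspace is an ideal. This applies to the span of the sandwiches, which is locally finite-dimensional by (A) and hence zero. So $\cs$ is non-degenerate. We pick a PI element $x\neq0$. By (B), the algebra $J=\cs_x$ is as in (C).

{\em Step 2: linearity over the centre.} For $g\in G$ define $T_g:J\to J$ by $T_g\bar a=\overline{gX^2a}$. We claim that $T_g$ is $Z$-linear. From \eqref{benkart} and \eqref{jordan} we find $U_{T_gv}=T_gU_vT_{g^{-1}}$ for $v\in J$. Fix $t\in Z$ and a primitive idempotent $e\in J_\Omega$. By polarisation, $U_{T_g(t^iv),T_g(t^jv)}$ depends only on $i+j$. In view of \eqref{tau}, the functions $p_j(g,v)=\tau_e(T_g(t^jv))$ satisfy
\begin{equation}
\label{hankel}
p_ip_j=p_0\,p_{i+j},\qquad i,j\geq0.
\end{equation}
It suffices to show that $p_1=tp_0$. This is clear if $p_0$ vanishes identically, so we assume that $p_0(g_0,\bar a)\neq0$ for some $g_0$ and $a$.

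Any finite set of pairs $(g,v)$ lies, together with $(g_0,\bar a)$, in a family where $g=e^{s_1Y_1}\cdots e^{s_rY_r}$ with $s_i\in\kk$, and $v$ runs through a finite-dimensional subspace. On this family the $p_j$ are polynomials with coefficients in $\Omega$, of degree at most $2r+1$ for all $j$. By \eqref{hankel} we have $p_j=p_0(p_1/p_0)^j$. The powers of a non-constant rational function are linearly independent, so $p_1/p_0$ is constant. Thus $p_1=\sigma p_0$ on all of $G\times J$, for some $\sigma\in\Omega$.

To determine $\sigma$, consider the Jordan element $y=g_0X^2a$. The coefficient of $s^2$ in $T_{\exp(sY)}$ is $\frac12U_{\bar y}$, which is $Z$-linear. Hence $(t-\sigma)\,\tau_e(U_{\bar y}v)=0$ for all $v\in J$, and so for all $v\in J_\Omega$. Since $\tau_e(U_{\bar y}e)=p_0(g_0,\bar a)^2\neq0$, we conclude that $\sigma=t$.

{\em Step 3: extremal elements.} Let $\pi:\cs\otimes_\kk\Omega\to J_\Omega$ be the natural surjection and
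\[
\cq=\{w\in\cs\otimes_\kk\Omega\;|\;\pi(gw)=0\ \ \forall\, g\in G\}.
\]
This subspace is $G$-invariant and hence an ideal. The ideal $\cs\cap\cq$ is annihilated by $X^2$, so it is zero by Lemma~\ref{ann} and primeness. Thus $\cs$ embeds in the $\Omega$-algebra $\tilde\cs=(\cs\otimes_\kk\Omega)/\cq$.

By Step 2, each $T_g$ extends to $J_\Omega$, and $\pi(gX^2w)=T_g\pi(w)$. Therefore $X^2\ker\pi\subset\cq$. If $\pi(a)=e$ is a primitive idempotent, then $\pi(A^2X^2w)=\tau_e(\pi(w))e$, and so
\[
\bigl(\ad(X^2a)\bigr)^2w=X^2A^2X^2w\equiv\tau_e(\pi(w))\,X^2a\mod\cq.
\]
Hence $X^2\tilde\cs$ is spanned by extremal elements. The span of all extremal elements of $\tilde\cs$ is $G$-invariant, hence an ideal, and is locally finite-dimensional over $\Omega$ by (A). Its intersection with $\cs$ contains $X^2\cs\neq0$ and thus a free subalgebra. This is impossible, because a finite-dimensional algebra satisfies an identity with integer coefficients. \qed

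\section{Inner ideals from nilpotent derivations}

\subsection{A single derivation}

Let $\partial$ be a derivation of $\cg$ with $\partial^{k+1}=0$, where $k\geq1$, and write $a_j=\partial^ja$ in this subsection. Comparing coefficients of $t^{2k}$ in
\[
[e^{t\partial}a,e^{t\partial}b]=e^{t\partial}[a,b],\qquad
[[e^{t\partial}a,b],e^{t\partial}c]=e^{t\partial}[[a,e^{-t\partial}b],c]
\]
gives
\begin{equation}
\label{top}
[a_k,b_k]=0,\qquad [[a_k,b],c_k]=(-1)^k\partial^k[[a,b_k],c].
\end{equation}
Thus $\partial^k\cg$ is an abelian inner ideal, a refinement of Kostrikin's descent lemma noted in \cite{GG09}. The next lemma is a counterpart of the fact that nilpotent derivations of prime rings of characteristic zero have odd index \cite{MM}.

\begin{lemma}
\label{odd}
If $\partial^4=0$, then every element of $\partial^3\cg$ is a PI element.
\end{lemma}

\proof Define $\langle a,b,c\rangle=[[a_3,b],c_3]$. By \eqref{top},
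\begin{equation}
\label{triple}
\langle a,b,c\rangle=\langle c,b,a\rangle,\qquad \partial^3[[a_3,b],c]=\langle b,a,c\rangle.
\end{equation}
Expanding $\partial^4[a_1,b]=0$ and $\partial^4[a,b_1]=0$ gives $6[a_3,b_2]+4[a_2,b_3]=0$ and $4[a_3,b_2]+6[a_2,b_3]=0$. Hence $[\partial^3\cg,\partial^2\cg]=0$. With $u=[a_1,a]$ we have $u_2=[a_3,a]+[a_2,a_1]$ and $u_3=2[a_3,a_1]$, so that
\[
\langle a,a,a\rangle=-[[a_2,a_1],a_3]=-[a_2,[a_1,a_3]]=\tfrac12[a_2,u_3]=0.
\]
Polarising, we obtain
\begin{equation}
\label{cyclic}
\langle a,b,c\rangle+\langle b,c,a\rangle+\langle c,a,b\rangle=0.
\end{equation}

Now let $w=a_3$ and $y\in\cg$, and put $c=2[[w,y],a]$. By \eqref{triple} and \eqref{cyclic},
\[
c_3=2\langle y,a,a\rangle=-\langle a,y,a\rangle=W^2y.
\]
Since $W^2a=-\langle a,a,a\rangle=0$, we also have
\[
[w,c]-[c_3,a]=[W^2y,a]+2[Wy,Wa]=W^2[y,a].
\]
This element lies in $\partial^3\cg$ and commutes with every $b_3$, which means that $\langle a,c,b\rangle=\langle c,a,b\rangle$. Inserting this into \eqref{cyclic} yields $\langle a,b,c\rangle=-2\langle b,a,c\rangle$. With $D_b=\ad[b,w]$, the last relation reads
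\[
\partial^3D_bc=-\tfrac12D_b\,\partial^3c.
\]
By \eqref{triple} both sides depend only on $c_3$, so the relation holds for all $c$ with $c_3\in W^2\cg$. Lemma~\ref{criterion}(2) applies with $E=\cg$, $\phi=\partial^3$ and $\kappa=-\frac12$. \qed

\subsection{Commuting derivations}

We next compare the inner ideals which belong to two members of a commuting family.

\begin{lemma}
\label{pencil}
Suppose that $\cg$ has no non-zero PI elements. Let $\partial,\delta$ be commuting derivations with $\partial^i\delta^j=0$ whenever $i+j=k+1$, where $k\geq1$. Then $[\partial^k\cg,\delta^k\cg]=0$.
\end{lemma}

\proof Write $x_a=\partial^ka$ and $y_a=\delta^ka$. The spaces $K=\partial^k\cg$ and $K'=\delta^k\cg$ are abelian inner ideals. Since $[x_a,y_b]=\partial^k[a,y_b]=\delta^k[x_a,b]$, we have $[K,K']\subset K\cap K'$. Consequently every $h\in[[K,K'],\cg]$ normalises both $K$ and $K'$.

{\em Step 1: two symmetries.} With $\epsilon=(-1)^{k+1}$ and $h$ as above, we claim that
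\begin{equation}
\label{sym}
[x_a,y_b]=\epsilon[x_b,y_a],\qquad [x_a,[h,y_b]]=\epsilon[[h,x_b],y_a].
\end{equation}
Let $\mu$ be a multilinear Lie monomial in $3r-1$ variables. Fix elements $a_1,\ldots,a_{2r}$ and $z_1,\ldots,z_{r-1}$ of $\cg$, and let $\nu_1,\ldots,\nu_{2r}$ vary in a plane with basis $\partial,\delta$. Consider the polynomial map
\[
\Phi(\nu_1,\ldots,\nu_{2r})=\mu(e^{\nu_1}a_1,\ldots,e^{\nu_{2r}}a_{2r},z_1,\ldots,z_{r-1}).
\]
Adding $t\nu$ to all $\nu_i$ amounts to applying $e^{t\nu}$ to the value and $e^{-t\nu}$ to each $z_j$. So $\Phi$ has degree at most $rk$ along every such translation. The same then holds for its homogeneous component of degree $2rk$, which is a non-zero multiple of
\[
F(\nu_1,\ldots,\nu_{2r})=\mu(\nu_1^ka_1,\ldots,\nu_{2r}^ka_{2r},z_1,\ldots,z_{r-1}).
\]
As $F$ is homogeneous in each $\nu_i$, the terms of its $(rk+1)$-th derivative along the translation have distinct multidegrees and vanish separately. In any basis of the plane, $F$ therefore has total degree at most $rk$ in the first coordinates of the $\nu_i$, and likewise in the second. Both degrees must then equal $rk$ in every monomial. Hence $F$ is invariant under every maximal torus of $SL_2$, and so under $SL_2$. Invariance under $(\partial,\delta)\mapsto(\delta,-\partial)$, first for $\mu=[a_1,a_2]$ and then for $\mu=[a_1,[[[a_3,a_4],z_1],a_2]]$, gives \eqref{sym}.

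{\em Step 2: an exchange relation.} Let $x\in K$ and $y,y'\in K'$, and put $w=[x,y]$, $w'=[x,y']$. We have $X^2YY'=0=YY'X^2$, while $W$ and $W'$ commute with $X,Y,Y'$. Hence $0=[X^2,YY']=2XY'W+2YXW'$, that is,
\begin{equation}
\label{exchange}
\bigl[x,[[w,z],y']\bigr]=\bigl[[[w',z],x],y\bigr]\qquad\forall\, z\in\cg.
\end{equation}
For $y'=y$ the two sides add up to $-W^2z$. Therefore
\begin{equation}
\label{onto}
W^2\cg\subset[x,K']\quad\text{whenever}\quad w\in[x,K'].
\end{equation}

{\em Step 3: a balanced bracket.} Suppose that $[K,K']\neq0$. We claim that there are $x=x_a$ and $y=y_b$ with $w=[x,y]\neq0$ and
\begin{equation}
\label{balanced}
[[h,x],y]=[x,[h,y]]=\tfrac12[h,w]\qquad\forall\, h\in[W^2\cg,\cg].
\end{equation}
Note that \eqref{sym} applies to such $h$, by \eqref{onto}. If $\epsilon=1$, the bilinear map $[x_a,y_b]$ is symmetric, so we can take $a=b$ and read off \eqref{balanced} from \eqref{sym}.

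If $\epsilon=-1$, take any $a,b$ with $w\neq0$. By \eqref{sym} and polarisation, it is enough to show that $[x_c,[h,y_c]]=0$ for $c=a,\,b,\,a+b$. In each case $w\in[x_c,K']$, because $w=-[x_b,y_a]=[x_{a+b},y_b]$. By \eqref{onto} we may thus assume that $h=[[x_c,\tilde y],z]$ with $\tilde y\in K'$. We apply \eqref{exchange} to $x_c,\tilde y,y_c$ in place of $x,y,y'$. The right-hand side vanishes since $[x_c,y_c]=0$, which proves the claim.

Finally, let $y'\in K'$ be such that $w'=[x,y']\in W^2\cg$. Using \eqref{exchange}, \eqref{balanced} and $[w,w']=0$ in turn, we find
\[
\bigl[x,[[w,z],y']\bigr]=\tfrac12[[w',z],w]=\tfrac12\bigl[[w,z],[x,y']\bigr].
\]
Together with \eqref{onto}, this is the hypothesis of Lemma~\ref{criterion}(2) for $w$, with $E=K'$, $\phi=X$ and $\kappa=\frac12$. So $w$ is a non-zero PI element, contrary to assumption. \qed

The two lemmas combine to give the result which we need later.

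\begin{theorem}
\label{inner}
Suppose that $\cg$ has no non-zero PI elements, and let $\cn$ be an abelian subalgebra with $(\ad\cn)^{k+1}\cg=0$, where $k\geq1$. Then $(\ad\cn)^k\cg$ lies in an abelian inner ideal which is invariant under the normaliser of $\cn$.
\end{theorem}

\proof Call a subspace $K$ admissible if it is a sum of pairwise commuting abelian inner ideals. We first show that $(\ad K)^3=0$ in this case. Let each of $x_1,x_2,x_3$ lie in one of the summands. Then the $X_i$ commute and $X_jX_i^2=0$ for all $i,j$. The derivation $\partial=X_1+X_2+X_3$ therefore satisfies $\partial^3=6X_1X_2X_3$ and $\partial^4=0$. By Lemma~\ref{odd}, $X_1X_2X_3=0$.

The space $K_0=(\ad\cn)^k\cg=\sum_{n\in\cn}N^k\cg$ is admissible by Lemma~\ref{pencil}. If $K_j$ is admissible, put
\[
K_{j+1}=K_j+(\ad K_j)^2\cg=\sum_{x\in K_j}(\kk x+X^2\cg).
\]
The summands are abelian inner ideals. They commute because $(\ad K_j)^3=0$ and because of Lemma~\ref{pencil} with $k=2$. So $K_{j+1}$ is admissible. The union of the $K_j$ is an abelian inner ideal, and is invariant under every element which normalises $\cn$. \qed

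\section{Nilpotency from a relation between weights}

\subsection{The graded case}

Let $\Psi(x_1,\ldots,x_m)$ be a non-zero multilinear Lie polynomial. For quantities $\gamma_i$ and a subset $S\subset\{1,\ldots,m\}$, possibly empty, we write $\gamma_S=\sum_{i\in S}\gamma_i$. We consider Lie algebras $\cg=\bigoplus_{\gamma\in\kk}\cg_\gamma$ which are graded by the additive group of $\kk$ and satisfy
\begin{equation}
\label{resonance}
[\cg_{\gamma_0},\Psi(\cg_{\gamma_1},\ldots,\cg_{\gamma_m})]=0\quad\text{unless}\quad\gamma_0+\gamma_S=0\ \text{ for some }S.
\end{equation}

The theorem of Bahturin and Zaicev \cite{BZ} says that a Lie algebra graded by a finite group is PI if its neutral component is PI. Applying it to the relatively free graded algebra shows that the resulting identity depends only on the group and on the identity of the neutral component.

The theorem also covers $\kk$-gradings with a bounded number of non-zero components. Indeed, up to isomorphism there are only finitely many possibilities for the partial addition table of the set consisting of the weights and $0$. Each is realised in a free abelian group of finite rank, and we choose a finite quotient in which the elements of the set remain distinct. The product of these quotients is a single finite group by which all the algebras in question can be regraded, without changing their neutral components.

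\begin{lemma}
\label{graded}
There is a non-zero multilinear Lie polynomial $\Psi'$, depending only on $\Psi$, such that \eqref{resonance} implies $[\cg_\gamma,\Psi'(\cg)]=0$ for all $\gamma\neq0$.
\end{lemma}

\proof The subalgebra generated by the $\cg_\gamma$ with $\gamma\neq0$ is an ideal. Its centraliser is a graded ideal, which contains $\Psi(\cg_0)$ by \eqref{resonance}. Passing to the quotient by this centraliser, we may assume that $\Psi(\cg_0)=0$, and have to find an identity for $\cg$ which depends only on $\Psi$.

Let $\ci=\Psi(\cg)$ and $\ell=2^m$. Call a homogeneous element of $\ci$ {\em thin} if it commutes with all but at most $\ell$ of the components $\cg_\gamma$. By \eqref{resonance}, every homogeneous component of $\ci$ is spanned by thin elements. We claim that the ideal $\ci(v)$ of $\ci$ generated by a thin element $v$ has at most $(\ell+1)^\ell$ weights.

Given a weight $\gamma$ of $\ci(v)$, choose a non-zero element $C_s\cdots C_1v$ of weight $\gamma$ with all $c_i$ thin and $s$ minimal. Interchanging two neighbouring factors changes it by a sum of shorter expressions of the same kind, and these vanish. So the order of the factors is irrelevant. This has three consequences. No $c_i$ commutes with $v$, so the $c_i$ have at most $\ell$ different weights. No $c_i$ has weight zero, since we could apply it last and then omit it. Lastly, if $c_1,\ldots,c_j$ have the same non-zero weight, then $c_j$ fails to commute with each of $v,C_1v,\ldots,C_{j-1}\cdots C_1v$. These have distinct weights, so $j\leq\ell$. This leaves at most $(\ell+1)^\ell$ possibilities for $\gamma$.

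The image of $\ci$ in ${\rm End}\,\ci(v)$ is thus a graded Lie algebra with at most $(\ell+1)^{2\ell}$ non-zero components, and its neutral component satisfies $\Psi$. By the remarks before the lemma, it satisfies a non-zero multilinear identity $h$ which depends only on $\Psi$. Hence $h(\ci)$ commutes with every thin element, and $[h(\ci),\ci]=0$. We take $\Psi'=[h(\Psi,\ldots,\Psi),\Psi]$, with disjoint sets of variables in the copies of $\Psi$. \qed

\subsection{Removing the grading}

A derivation $\partial$ of an infinite-dimensional algebra need not have any eigenvectors, but the condition \eqref{resonance} has a polynomial version which still makes sense. For a multilinear expression in $x_0,x_1,\ldots$, let $\lambda_i$ denote the operation of replacing $x_i$ by $\partial x_i$. These operations commute. We consider the differential identity
\begin{equation}
\label{diffid}
\prod_{S\subset\{1,\ldots,m\}}(\lambda_0+\lambda_S)^q\;[x_0,\Psi(x_1,\ldots,x_m)]=0.
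\end{equation}

\begin{theorem}
\label{weights}
Let $\Psi'$ be as in Lemma~\ref{graded}. There is an integer $e$, depending only on $\Psi$ and $q$, such that $[\partial^e\cg,\Psi'(\cg)]=0$ for every Lie algebra $\cg$ with a derivation $\partial$ satisfying \eqref{diffid}.
\end{theorem}

\proof Let $r$ be the degree of $\Psi'$, and let $\cd$ be the free algebra on $x_0,\ldots,x_r$ in the variety of Lie algebras with a derivation satisfying \eqref{diffid}. Its multilinear component $\cd_*$ is a finitely generated module over $\kk[\lambda_0,\ldots,\lambda_r]$. We have to show that a power of $\lambda_0$ annihilates $w=[x_0,\Psi'(x_1,\ldots,x_r)]\in\cd_*$.

Suppose not. By the Nullstellensatz, the annihilator of $w$ vanishes at a point $\alpha\in\kk^{r+1}$ with $\alpha_0\neq0$. By Krull's intersection theorem there is an $l$ with
\[
w\notin\sum_{i=0}^r(\lambda_i-\alpha_i)^l\,\cd_*.
\]
The sum is the multilinear component of the $\partial$-invariant ideal generated by the elements $(\partial-\alpha_i)^lx_i$. So $w$ survives in the quotient $\bar\cd$ of $\cd$ by this ideal.

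The generalised eigenspaces of $\partial$ define a $\kk$-grading of $\bar\cd$ in which $x_0$ has weight $\alpha_0$. On $\bar\cd_{\gamma_0}\otimes\cdots\otimes\bar\cd_{\gamma_m}$, the operator which corresponds to the product in \eqref{diffid} is invertible unless some $\gamma_0+\gamma_S$ vanishes. Hence $\bar\cd$ satisfies \eqref{resonance}. Lemma~\ref{graded} now gives $w=0$ in $\bar\cd$, a contradiction. \qed

\section{Application to sums of solvable Lie algebras}

\subsection{Encoding the decomposition in an operator}

Let $\CC(d,d')$ be the class of Lie algebras $\cg=\ca+\cb$ with subalgebras satisfying $\ca^{(d)}=0$ and $\cb^{(d')}=0$. Here $\ca^{(0)}=\ca$ and $\ca^{(j+1)}=[\ca^{(j)},\ca^{(j)}]$. For $d,d'\geq1$ we put $\cn=\ca^{(d-1)}$ and $\cm=\cb^{(d'-1)}$. These are abelian ideals of $\ca$ and $\cb$, so that
\begin{equation}
\label{square}
(\ad\cn)^2\ca=0,\qquad(\ad\cm)^2\cb=0.
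\end{equation}
For $k\geq0$, let $\CC_k(d,d')$ be the subclass on which $(\ad\cn)^{k+1}\cg=0$. We call a class PI if its members satisfy a common non-trivial identity.

Let $\CC$ be one of these classes. For each member we can choose a linear map $P:\cg\to\ca$ such that $1-P$ takes values in $\cb$. Conversely, a Lie algebra with a linear operator $P$ is the sum of the subalgebras generated by the images of $P$ and $1-P$. The requirement that this decomposition belong to $\CC$ is a set of multilinear identities in the bracket and $P$. We let $\cf$ be the free algebra of the resulting variety on generators $x_0,x_1,\ldots$.

An element of $\cf$ is an {\em ordinary polynomial} if it can be written without $P$. A {\em substitution} is an endomorphism of $\cf$ which commutes with $P$. We call a Lie ideal of $\cf$ {\em stable} if all substitutions map it into itself. It is important that we do not require it to be invariant under $P$.

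Suppose that $\CC$ is not PI, so that the ordinary polynomials form a free Lie algebra. By Zorn's lemma there is a stable ideal $\ct$ which is maximal among those containing no non-zero ordinary polynomial. We call $\cg=\cf/\ct$ a {\em critical algebra} of $\CC$. It belongs to $\CC$, it is not PI, and substitutions act on it. By maximality and linearisation, every non-zero stable ideal of $\cg$ contains $\Psi(\cg)$ for some non-zero multilinear ordinary polynomial $\Psi$.

\begin{lemma}
\label{critical}
A critical algebra $\cg$ has no non-zero PI elements. Moreover, $\Psi'(\cg)$ has zero centraliser for every non-zero multilinear Lie polynomial $\Psi'$.
\end{lemma}

\proof The statement that $x$ is a Jordan element and that $\cg_x$ satisfies a given identity says that certain Lie polynomials in $x$ and further variables vanish for all values of those variables. This can be tested on generators which do not occur in a representative of $x$, and is therefore preserved by substitutions. The same applies to the statement $[x,\Psi'(\cg)]=0$. So the ideal generated by the PI elements and the centraliser of $\Psi'(\cg)$ are both stable. A non-zero stable ideal contains a non-zero ideal of the free Lie algebra of ordinary polynomials. It thus contains a free subalgebra and does not commute with $\Psi'(\cg)$. In view of Theorem~\ref{radical}, both ideals vanish. \qed

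\subsection{The case of a nilpotent action}

We first treat the classes $\CC_k(d,d')$, by lowering $k$ one step at a time.

\begin{lemma}
\label{descent}
If $\CC(d-1,d')$ is PI, then $\CC_k(d,d')$ is PI for every $k\geq0$.
\end{lemma}

\proof For $k=0$ the ideal $\cn$ is central and $\cg/\cn$ belongs to $\CC(d-1,d')$, so the claim holds. Let $k\geq1$ and assume that $\CC_{k-1}(d,d')$ is PI. If $\CC_k(d,d')$ is not PI, let $\cg$ be a critical algebra. Then $(\ad\cn)^k\cg\neq0$. By Lemma~\ref{critical} and Theorem~\ref{inner}, this space lies in an abelian inner ideal $K$ with $[\ca,K]\subset K$.

The normaliser $\ch$ of $K$ contains $\ca$, $K$ and $[K,\cg]$. In particular $\ch=\ca+(\cb\cap\ch)$. Since $(\ad\cn)^k\ch\subset K$, the quotient $\ch/K$ belongs to $\CC_{k-1}(d,d')$. As $K$ is abelian, $\ch$ is PI. For $x\in K$ we have $[\cg,x]\subset\ch$, so $x$ is a PI element by Lemma~\ref{criterion}(1). This contradicts Lemma~\ref{critical}. \qed

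\subsection{The general case}

It remains to produce a nilpotent action. To this end we look at a module on which the summand $\ca$ has been discarded, and ask if it is faithful.

\begin{lemma}
\label{dichotomy}
Let $d,d'\geq1$, and let $\cg$ be a critical algebra of $\CC(d,d')$. Then $(\ad\cm)^3\cg=0$ or $(\ad\cn)^e\cg=0$ for some $e$.
\end{lemma}

\proof Let $\cf'\subset\cf$ be the free algebra on $x_1,x_2,\ldots$. Renaming the generators identifies the pair $(\cf',\ct\cap\cf')$ with $(\cf,\ct)$. Let $\cf_1$ be the component of $\cf$ of degree one in $x_0$, and let $\cw$ be the $\cf'$-submodule of $\cf_1$ generated by $P\cf_1$. We consider
\[
V=\cf_1/(\cw+\ct\cap\cf_1),\qquad \ct'=\{y\in\cf'\;|\;[y,x_0]\in\cw+\ct\}.
\]
Both $\cw$ and $\ct$ are preserved when we substitute an element of $\cf_1$ for $x_0$ and elements of $\cf'$ for the other generators. Hence $\ct'$ is the annihilator of $V$ and is a stable ideal of $\cf'$. It contains $\ct\cap\cf'$, and we distinguish two cases.

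\noindent(I) $\ct'=\ct\cap\cf'$. Then $V$ is a faithful $\cg$-module. It is spanned by the classes of the elements $(1-P)u$ with $u\in\cf_1$, and these lie in the second summand of $\cf$. By \eqref{square}, every element of $\cm$ acts on $V$ with square zero. The cube of its adjoint action on ${\rm End}\,V$ therefore vanishes. Since $V$ is faithful and $\cm$ is abelian, linearisation gives $(\ad\cm)^3\cg=0$.

\noindent(II) $\ct'\neq\ct\cap\cf'$. Then $\ct'$ contains a non-zero multilinear ordinary polynomial $\Psi(x_1,\ldots,x_m)$. The ideal $\ct$ is stable under rescaling the generators, so we may take multilinear components. It follows that $\Theta=[x_0,\Psi(x_1,\ldots,x_m)]$ is congruent modulo $\ct$ to a linear combination of terms
\begin{equation}
\label{terms}
\mu\bigl((x_i)_{i\in T},Pu_1,\ldots,Pu_j\bigr),\qquad T\subset\{1,\ldots,m\},\quad 1\leq j\leq m+1.
\end{equation}
Here $\mu$ is a multilinear Lie monomial, and $u_1,\ldots,u_j$ involve the remaining variables, including $x_0$. Since $\ct$ is stable, this congruence is an equality of multilinear maps $\cf^{m+1}\to\cg$.

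Let $n$ lie in the $(d-1)$-th derived algebra of the first summand of $\cf$, and put $\partial=\ad n$. On multilinear maps $\cf^{m+1}\to\cg$ we have the operations $\lambda_0,\ldots,\lambda_m$ of Sect.~4.2, and the operation $\omega$ of applying $\partial$ to the value. They all commute. By the Leibniz rule, $\omega-\lambda_T$ acts on \eqref{terms} by applying $\partial$ to each of the last $j$ arguments of $\mu$ in turn and adding the results. Since $\partial^2P=0$ by \eqref{square}, the term is annihilated by $(\omega-\lambda_T)^{j+1}$. Consequently
\[
\prod_{T\subset\{1,\ldots,m\}}(\omega-\lambda_T)^{m+2}\,\Theta=0.
\]
As $\Theta$ is an ordinary polynomial, we may replace $\omega$ by $\lambda_0+\cdots+\lambda_m$ in this equation. It then becomes \eqref{diffid} with $q=m+2$. Theorem~\ref{weights} and Lemma~\ref{critical} give $N^e\cg=0$ for all $n\in\cn$, with $e$ independent of $n$. Linearising, we obtain $(\ad\cn)^e\cg=0$. \qed

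We can now prove our main result, in which the ground field is no longer fixed.

\begin{theorem}
\label{main}
For every $d$ there are a non-zero multilinear Lie polynomial $f_d$ with coprime integer coefficients and a positive integer $c_d$ with the following property. If a Lie algebra over a field of characteristic zero, or of prime characteristic not dividing $c_d$, is the sum of two solvable subalgebras of derived length at most $d$, then it satisfies the identity $f_d=0$.
\end{theorem}

\proof We first show that $\CC(d,d')$ is PI over $\kk$, by induction on $d+d'$. This is clear if $d=0$ or $d'=0$. Otherwise, the induction hypothesis and Lemma~\ref{descent} show that $\CC_k(d,d')$ and $\CC_k(d',d)$ are PI for all $k$. If $\CC(d,d')$ were not PI, then by Lemma~\ref{dichotomy} a critical algebra would lie in one of these classes, after interchanging the summands if necessary. But a critical algebra is not PI.

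The identities which define $\cf$ for the class $\CC(d,d)$ are multilinear with integer coefficients. Over any field, the free algebra is therefore obtained by extension of scalars from the free algebra $\cf_{\mathbb Z}$ over the integers. In some degree, the map from the lattice of multilinear Lie polynomials to $\cf_{\mathbb Z}$ fails to be injective after tensoring with $\kk$, so it has a non-zero kernel. We write a non-zero element of the kernel as $c_df_d$, where $f_d$ has coprime coefficients in a basis of the lattice. Then $f_d$ is a non-trivial identity whenever $c_d$ is invertible in the ground field. \qed

\section{Summary and Discussion}

The proof of Theorem~\ref{main} turns on the module $V$ of Sect.~5.3, and Table~\ref{summary} lists the two possibilities. In the first, the relation \eqref{square} for $\cb$ is inherited by a faithful module. In the second, the relation for $\ca$ allows us to eliminate the operator $P$ and to obtain a differential identity. Either way, one summand has an abelian ideal which acts nilpotently on a critical algebra, and the inner ideals of Sect.~3 reduce the problem to a shorter derived series.

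\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
Module $V$ & Resulting relation & Conclusion\\
\hline
faithful & $\cm\cdot\cm\cdot V=0$ & $(\ad\cm)^3\cg=0$\\
not faithful & \eqref{diffid} for $\partial\in\ad\cn$ & $(\ad\cn)^e\cg=0$\\
\hline
\end{tabular}
\caption{The two cases for a critical algebra}
\label{summary}
\end{table}

The conclusion of the theorem cannot be strengthened to solvability, and the degree of $f_d$ grows at least exponentially. For $d\geq2$ and $n=2^{d-1}$, the algebra $sl(n)$ is the sum of two Borel subalgebras of derived length $d$. A multilinear Lie identity of $sl(n)$ is an associative identity of $n\times n$ matrices, and these have none of degree less than $2n$. Hence $\deg f_d\geq2^d$.

The theorem makes the theory of Lie algebras with identities available for sums of solvable algebras. For example, by \cite[Theorem 1.1]{Zel17}, a finitely generated subalgebra of such a sum is nilpotent if all commutators in its generators are ad-nilpotent.

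There is also a consequence for classical $r$-matrices in any dimension. Let $\cg$ have characteristic zero, and let $R:\cg\to\cg$ satisfy the modified classical Yang--Baxter equation
\[
[Rx,Ry]-R([Rx,y]+[x,Ry])=-[x,y].
\]
Then $[x,y]_R=[Rx,y]+[x,Ry]$ is a second Lie bracket, and $R\pm1$ are homomorphisms from it to the original one \cite{STS}. Their images add up to $\cg$. So if the second bracket is solvable of derived length $d$, then $\cg$ satisfies $f_d=0$.

Several questions remain. Our argument gives no explicit upper bound for $\deg f_d$ or $c_d$, and says nothing about the characteristics which divide $c_d$. Nor does it settle the problem for two arbitrary PI summands. The descent in Lemma~\ref{descent} and case (II) of Lemma~\ref{dichotomy} work equally well if $\cb$ lies in any fixed variety. For the sum of a solvable and a PI algebra, it is therefore only case (I) which calls for a new idea.

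\end{document}
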